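\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{emp}[theorem]{}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
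\newcommand{\V}{{\mathbb V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ol}{\overline}

\begin{document}

\title{The index of a variety over a Henselian local domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Henselian noetherian local domain, with field of fractions $K$ and residue field $k$. Let $X$ be a regular integral scheme, proper over $R$, whose generic and special fibers have the same dimension. We prove that the index of $X_K/K$ is $\gcd_i\{r_i\delta(\Gamma_i^{\reg}/k)\}$, where the $\Gamma_i$ are the irreducible components of $X_k$ and the $r_i$ are their multiplicities. Gabber, Liu and Lorenzini proved this formula when $R$ is a discrete valuation ring. Here the dimension of $R$, its characteristic and its residue field are arbitrary.

The proof rests on a divisibility property of intersection numbers on regular schemes, which we establish without resolution of singularities in positive characteristic. When $\dim R\ge 2$ and $X_K$ is generically smooth of positive dimension, the formula determines the set of degrees of the closed points of $X_K$ up to finitely many elements. We show that the special fiber does not determine this set exactly.

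\vspace*{.3cm}
\noindent
{\tiny KEYWORDS.} Index of a variety, $0$-cycles, regular model, Henselian ring, intersection number, normal cone, Witt vectors.

\vspace*{.3cm}
\noindent
{\tiny MATHEMATICS SUBJECT CLASSIFICATION: 14C25, 14C17, 13H15, 14D06, 14G20}
\end{abstract}

\maketitle

For a non-empty scheme $V$ of finite type over a field $F$, write $\mathcal D(V/F)$ for the set of the integers $[F(P):F]$, with $P\in V$ closed. The positive generator of the group spanned by this set is the {\it index} $\delta(V/F)$.

Let $(R,\m,k)$ be a noetherian local domain with field of fractions $K$. Let $X$ be a regular integral scheme, proper and dominant over $R$, with $\dim X_k=\dim X_K$. This equality holds, for instance, when $X$ is flat over $R$. Let $\Gamma_i$ be the reduced irreducible components of $X_k$, with generic points $\xi_i$, and set
$$r_i:=\lim_{N\to\infty}\frac{\ell(\cO_{X,\xi_i}/\m^N\cO_{X,\xi_i})}{\ell(R/\m^N)}\in\Q .$$
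In the flat case, $r_i$ is the usual multiplicity of $\Gamma_i$ in $X_k$. By the gcd of finitely many rational numbers we mean the non-negative generator of the group that they span. Our main result is the following; the text gives a version for schemes which need not be proper.

\medskip
\noindent{\bf Theorem \ref{main}.} {\em Let $X/R$ be as above.
\begin{enumerate}[\rm (a)]
\item The index $\delta(X_K/K)$ is an integer multiple of $\gcd_i\{r_i\delta(\Gamma_i^{\reg}/k)\}$.
\item If $R$ is Henselian, then $\delta(X_K/K)=\gcd_i\{r_i\delta(\Gamma_i^{\reg}/k)\}$.
\end{enumerate}}
\medskip

When $R$ is a discrete valuation ring, this is the main theorem of Gabber, Liu and Lorenzini (\cite{GLL}, 8.2), which settled a conjecture of Clark \cite{Cla} and extended results of \cite{BL} and \cite{CS}. Creutz and Viray later computed the whole set $\mathcal D(X_K/K)$ when $R$ is a Henselian discrete valuation ring with perfect residue field and $X_k$ has strict normal crossings (\cite{CV}, 1.1). The related results of \cite{ELW} and \cite{KN} also concern discretely valued fields. We know of no earlier version of the formula over a base of higher dimension. Examples \ref{ex.dim} and \ref{ex.reg} show that the special fiber no longer determines the index if either the condition on dimensions or the regularity of $X$ is dropped.

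The arguments of \cite{GLL} and \cite{CV} use that the $\Gamma_i$ are Cartier divisors, and that the closure $Z$ of a closed point of $X_K$ is finite over $R$. When $\dim R\ge2$ both facts fail, and $Z$ may even contain some $\Gamma_i$. We work instead with the intersection numbers
$$\chi(Y,Z):=\sum_i(-1)^i\dim_kH^i(Y,Lf^*\cO_Z)$$
attached to a morphism $f:Y\to X$ from a $k$-variety.

\medskip
\noindent{\bf Theorem \ref{divisibility}.} {\em Let $X$ be a regular separated scheme of finite type over a noetherian local ring with residue field $k$. Let $Y$ be a $k$-variety, let $f:Y\to X_k$ be a $k$-morphism, and let $Z\subseteq X$ be a closed subscheme of codimension at least $\dim Y$ such that $f^{-1}(Z)$ is proper over $k$. Then $\delta(Y^{\reg}/k)$ divides $\chi(Y,Z)$.}
\medskip

If $Y$ has a resolution of singularities, this can be deduced from the Gysin maps of \cite{Ful}. The general intersection theories on regular schemes (\cite{GS}; see also \cite{Web}) have rational coefficients, and do not yield such a divisibility. Likewise, a regular alteration $T\to Y$ of degree $e$ only gives information on $e\chi(Y,Z)$. Our task is to divide by $e$. We lift $T$ locally to a scheme $\tilde T$ flat over $\Z_{(p)}$, and use the graph of $T$ in $\tilde T\times X$ to express $\chi(T,Z)$ through a cone $C_T$ which is independent of the lifts. A counting argument with Witt vectors shows that, after modifying $Y$, the push forward of the cycle of $C_T$ has all its generic points above points of codimension at most $2$ in $Y$. At these points Lipman's theorem applies, and the cycle itself turns out to be divisible by $e$.

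The use of alterations and normal cones to compute intersection numbers is due to Gabber (see \cite{Ber}, 6.1). A reduction to the diagonal by means of Witt vectors, together with a bound on an analytic spread, appears in Ma's proof \cite{Ma} of the positivity of Serre's multiplicities; this is the work closest to our section \ref{sec.bound}, although we do not use its results. Lipman's theorem was applied to cycles of arbitrary dimension by Haution \cite{Hau}. Once Theorem \ref{divisibility} is known, Part (b) of Theorem \ref{main} follows by lifting points as in \cite{GLL}, 8.4.

In the last section we turn to the set of degrees.

\medskip
\noindent{\bf Corollary \ref{degrees}.} {\em Assume that $R$ is Henselian of dimension at least $2$, and that $X_K$ is generically smooth of positive dimension. Then $\mathcal D(X_K/K)$ consists of all but finitely many of the positive multiples of $\gcd_i\{r_i\delta(\Gamma_i^{\reg}/k)\}$.}
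\medskip

The exceptions cannot be read off from $X_k$. In \ref{ex.degrees} we give two regular flat families of curves over $\mathbb F_2[[s,t]]$ with the same semi-stable special fiber, only one of which has a $K$-rational point. Thus the formula for the index extends to every dimension, while the formula of Creutz and Viray does not.

\tableofcontents

\section{Euler characteristics and Chern numbers}

A {\it variety} over a field $k$ is an integral separated $k$-scheme of finite type. An {\it alteration} is a projective, dominant, generically finite morphism of varieties, and a {\it modification} is an alteration of degree $1$. We write $G_0$ and $K^0$ for the Grothendieck groups of coherent sheaves and of vector bundles. If $C$ is a $k$-scheme of finite type and of dimension at most $\rho$, then $[C]_\rho$ is the part of dimension $\rho$ of its fundamental cycle.

\begin{emp}\label{birational}
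Let $V$ be a variety. By \cite{GLL}, 6.8, every non-empty open subset of $V^{\reg}$ has index $\delta(V^{\reg}/k)$. Hence this integer is unchanged by modifications. Moreover, if a non-empty open subset of $V$ admits a $k$-morphism to a variety $Y$, then $\delta(Y/k)$ divides $\delta(V^{\reg}/k)$.
\end{emp}

\begin{lemma}\label{chern}
Let $V$ be a projective variety of dimension $m$. Let $\theta$ be a polynomial with integer coefficients, homogeneous of weight $m$, in Chern classes of vector bundles on $V$. Then $\delta(V^{\reg}/k)$ divides $\deg(\theta\cap[V])$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. We are free to replace $V$ by a modification. Taking the closure of a rational section of a product of flag bundles and normalizing, we may assume that $V$ is normal and that the bundles are successive extensions of line bundles. It then suffices to treat $\theta=c_1(L_1)\cdots c_1(L_m)$. Write $c_1(L_m)\cap[V]=\sum n_j[V_j]$. Each prime divisor $V_j$ meets $V^{\reg}$, so $\delta(V^{\reg}/k)$ divides $\delta(V_j^{\reg}/k)$ by \ref{birational}. Apply the induction hypothesis to the $V_j$.
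\end{proof}

\begin{emp}\label{bracket}
Let $Y$ be a quasi-projective variety, let $\cE$ be a coherent sheaf on $Y$, and let $E\in K^0(Y)$ have rank $\rho\ge0$. The scheme $\V:=\Spec\Sym\cE$ is open in $\mathbb P:=\Proj\Sym(\cE\oplus\cO_Y)$. Put $h:=c_1(\cO_{\mathbb P}(1))$. Let $\alpha$ be a cycle of dimension $\rho$ on $\V$, lying over a closed subscheme of $Y$ which is proper over $k$, and let $\ol\alpha$ be its closure in $\mathbb P$. We set
$$\langle\alpha\rangle:=\sum_{j=0}^\rho(-1)^j\deg\big(c_j(E)h^{\rho-j}\cap\ol\alpha\big).$$
If $g:Y'\to Y$ is projective, and if $Y'$ is endowed with $g^*\cE$ and $g^*E$, then the projection formula gives $\langle g_*\alpha'\rangle=\langle\alpha'\rangle$ for cycles $\alpha'$ of the same kind on $\V\times_YY'$.
\end{emp}

As usual, $\lambda_t(E)=\sum_j\lambda^j(E)t^j$ denotes the series of exterior powers.

\begin{lemma}\label{hilbert}
Let $H=\bigoplus_NH_N$ be a graded quotient algebra of $\Sym\cE$, and let $C:=\Spec H$. Assume that $\Spec H_0$ is proper over $k$ and that $\dim C\le\rho$. Then
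$$\chi\Big(\lambda_{-t}(E)\cdot\sum_N[H_N]t^N\Big)\in\Z[[t]]$$
is a rational function, regular at $t=1$, with value $\langle[C]_\rho\rangle$ at that point.
\end{lemma}

\begin{proof}
The scheme $\ol C:=\Proj H[z]\subseteq\mathbb P$ is projective and contains $C$ as a dense open subset. Put $y:=[\cO(1)]-1\in K^0(\ol C)$ and $\tau:=t/(1-t)$. For $b\in K^0(Y)$ and $N$ large, we have $\chi(\ol C,b(1+y)^N)=\sum_{i\le N}\chi(b[H_i])$. Since $(1-t)\sum_N(1+y)^Nt^N=\sum_a\tau^ay^a$, it follows that
$$\sum_N\chi(b[H_N])t^N\equiv\sum_a\chi(\ol C,by^a)\tau^a\pmod{(1-t)\Z[t]}.$$
Let $b_j:=\gamma^j(E-\rho)$. By the definition of the $\gamma$-operations,
$$\lambda_{-t}(E)=(1-t)^\rho\sum_j(-\tau)^jb_j .$$
The Chern characters of $b_j$ and $y$ are $c_j(E)$ and $h$, up to terms of higher degree. The Riemann--Roch theorem (\cite{Ful}, 18.3) therefore shows that $\chi(b_j[H_N])=0$ for $j>\rho$, that $\chi(\ol C,b_jy^a)=0$ for $j+a>\rho$, and that $\chi(\ol C,b_jy^a)=\deg(c_j(E)h^a\cap[\ol C]_\rho)$ for $j+a=\rho$. Modulo $(1-t)\Z[t]$, the series of the lemma is thus equal to
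$$\sum_{j+a\le\rho}(-1)^j\,t^{j+a}(1-t)^{\rho-j-a}\chi(\ol C,b_jy^a).$$
Now set $t=1$.
\end{proof}

Let $\phi:B\to B'$ be a homomorphism of noetherian rings, of finite Tor-dimension. For any $B$-algebra $D$ of finite type, define $\phi^!:G_0(D)\to G_0(D\otimes_BB')$ by $\phi^![M]:=\sum_i(-1)^i[\Tor_i^B(M,B')]$. The next lemma is a form of the standard compatibility of $\phi^!$ with specialization.

\begin{lemma}\label{specialization}
Let $I$ be an ideal of $D$, and let $D'$ be a quotient ring of $D\otimes_BB'$ such that $\phi^![D]=[D']$. Then $\phi^![\gr_ID]=[\gr_ID']$ in $G_0((\gr_ID)\otimes_BB')$.
\end{lemma}

\begin{proof}
Consider the Rees algebras $\cR:=D[s,Is^{-1}]$ and $\cR':=D'[s,ID's^{-1}]$. The second one is a quotient of $\mathcal S:=\cR\otimes_BB'$. By hypothesis, the class $\phi^![\cR]-[\cR']\in G_0(\mathcal S)$ vanishes in $G_0(\mathcal S[s^{-1}])$, so it comes from $G_0(\mathcal S/s\mathcal S)$. It is therefore killed by the homomorphism
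$$G_0(\mathcal S)\to G_0(\mathcal S/s\mathcal S),\qquad[M]\mapsto[M/sM]-[\ker(s:M\to M)].$$
This homomorphism sends $[\cR']$ to $[\gr_ID']$. It sends $\phi^![\cR]$ to $\phi^![\gr_ID]$, by the Tor sequence of $0\to\cR\xrightarrow{s}\cR\to\gr_ID\to0$.
\end{proof}

\begin{emp}\label{jouanolou}
Every quasi-projective variety $T$ admits a torsor $T^a\to T$ under a vector bundle such that $T^a$ is affine (\cite{Jou}, 1.5). For every separated $T$-scheme $V$ of finite type, the pull back $G_0(V)\to G_0(V\times_TT^a)$ is bijective (\cite{Qui}, \S7, 4.1). We will use this twice to reduce an identity in $G_0$ to the affine case.
\end{emp}

\section{The cone attached to a regular variety}

\begin{emp}\label{setting}
The following notation is in force until the end of the proof of \ref{arithmetic}. The field $k$ is finitely generated over its prime field $k_0$. If $k_0=\mathbb F_p$, let $\Lambda:=\Z_{(p)}$ and $\pi:=p$. If $k_0=\Q$, let $\Lambda:=\Q[\pi]_{(\pi)}$, with $\pi$ a variable. Schemes over $k_0=\Lambda/(\pi)$ are viewed as $\Lambda$-schemes, and products without a subscript are taken over $\Lambda$.

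Let $X$ be a regular integral separated $\Lambda$-scheme of finite type, of dimension $\rho$. We allow $\pi$ to vanish on $X$. Let $Z\subseteq X$ be an integral closed subscheme of codimension $c$ which meets the special fiber, so that $\dim Z=\rho-c$. The morphism $X\to\Spec\Lambda$ is a local complete intersection, and its cotangent complex $L_{X/\Lambda}$ is perfect of rank $\rho-1$.

By an {\it $X$-variety} we mean a quasi-projective $k$-variety $Y$ together with a $\Lambda$-morphism $f:Y\to X$. We then set
$$Z_Y:=Y\times_XZ,\qquad\cE_Y:=f^*\Omega^1_{X/\Lambda}\oplus\cO_Y\epsilon,\qquad E_Y:=[Lf^*L_{X/\Lambda}]+1,$$
and $\V_Y:=\Spec\Sym\cE_Y$. The symbol $\langle\ \rangle$ refers to $\cE_Y$ and $E_Y$. When $Z_Y$ is proper over $k$, the integer $\chi(Y,Z)$ is defined as in the introduction.
\end{emp}

\begin{emp}\label{lifts}
A {\it lift} of a $k_0$-algebra $B$ is a flat $\pi$-adically complete $\Lambda$-algebra $\tilde B$ with an identification $\tilde B/\pi\tilde B=B$. Suppose that $B$ is regular and of finite type over $k$. As $k_0$ is perfect, $B$ is a localization of a smooth $k_0$-algebra. Lifting the latter to a smooth $\Lambda$-algebra (\cite{Sta}, Tag 07M8), localizing and completing, we obtain a lift $\tilde B$ which is noetherian, regular and of finite dimension. By formal smoothness, if $\tilde B'$ is a lift of any $k_0$-algebra $B'$, then every homomorphism $B\to B'$ comes from a homomorphism of $\Lambda$-algebras $\tilde B\to\tilde B'$. In particular, all lifts of $B$ are isomorphic.
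\end{emp}

\begin{emp}\label{cone}
Let $B$ be any $k_0$-algebra with a lift $\tilde B$. Put $T:=\Spec B$ and $\tilde T:=\Spec\tilde B$, and let $f:T\to X$ be a $\Lambda$-morphism. The graph $T\to\tilde T\times X$ is a closed immersion, whose ideal $\cI$ contains $\pi$. Writing $\epsilon$ for the class of $\pi$ in $\cI/\cI^2$, we have an exact sequence
$$\cO_T\xrightarrow{\ \epsilon\ }\cI/\cI^2\longrightarrow f^*\Omega^1_{X/\Lambda}\longrightarrow0.$$
Define two $B$-algebras by
$$G(\tilde B):=\Gamma\big(T,\gr_{\cI}\cO_{\tilde T\times Z}\big),\qquad H(\tilde B):=\gr_{(\epsilon)}G(\tilde B).$$
We grade $H(\tilde B)$ by the degree inherited from $G(\tilde B)$, so that $H(\tilde B)_N$ is the graded module of a finite filtration of $G(\tilde B)_N$. The exact sequence presents $H(\tilde B)$ as a graded quotient of $\Sym(f^*\Omega^1_{X/\Lambda}\oplus\cO_T\epsilon)$, and $H(\tilde B)_0$ is the ring of $T\times_XZ$.

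Let $\tilde B\to\tilde B'$ be a homomorphism of lifts, and map $T':=\Spec B'$ to $X$ through $T$. The ideal of the graph of $T'$ is generated by $\cI$. We obtain surjections
\begin{equation}\label{basechange}
G(\tilde B)\otimes_BB'\to G(\tilde B'),\qquad H(\tilde B)\otimes_BB'\to H(\tilde B'),
\end{equation}
and the second one is compatible with the presentations just described. {\it If $B\to B'$ is flat, then both maps are bijective.} Indeed, $\tilde B/(\pi^j)\to\tilde B'/(\pi^j)$ is then flat for all $j$, by the local criterion of flatness, and the part of degree $N$ of $G(\tilde B)$ can be computed modulo $\pi^{N+1}\in\cI^{N+1}$.

Now let $T$ be a regular $X$-variety. Apply the above, with \ref{lifts}, to identity maps and to inclusions between affine open subsets of $T$. We find that the quotients $H(\tilde B)$ of $\Sym\cE_T$ do not depend on the lifts, and that they glue. They define a graded $\cO_T$-algebra $H_T$ and a closed subscheme
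$$C_T:=\Spec H_T\subseteq\V_T,$$
which lies over $Z_T$. For a morphism $T'\to T$ of regular $X$-varieties, we have $C_{T'}\subseteq C_T\times_TT'$, with equality if the morphism is flat.
\end{emp}

\begin{lemma}\label{dimension}
Let $T$ be a regular $X$-variety.
\begin{enumerate}[\rm (1)]
\item If $T$ is affine, then $T\to\tilde T\times X$ is a regular immersion, and $[\cI/\cI^2]=E_T$.
\item We have $\dim C_T\le\dim T+\rho-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The noetherian scheme $\tilde T\times X$ is flat over $X$. Its fiber over a point $x$ of the special fiber of $X$ is $T\otimes_{k_0}k(x)$, which is regular. So $\tilde T\times X$ is regular along the regular subscheme $T$, and the immersion is regular. The morphisms $T\to\tilde T\times X\to\tilde T$ give an exact triangle $Lf^*L_{X/\Lambda}\to\cO_T[1]\to(\cI/\cI^2)[1]$, whence the formula.

(2) We may assume $T$ affine. At a closed point $w$ of $Z_T$, the local ring of $\tilde T\times X$ has dimension $\dim T+\rho$, by (1). By flatness over $X$, the local ring of $\tilde T\times Z$ at $w$ has dimension at most $\dim T+\rho-c$. Passing from a noetherian local ring to an associated graded ring preserves the dimension. Hence $\dim H(\tilde B)\le\dim G(\tilde B)\le\dim T+\rho-c$.
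\end{proof}

\begin{proposition}\label{formula}
Let $T$ be a regular $X$-variety with $\dim T\le c$ and with $Z_T$ proper over $k$. Then $\chi(T,Z)=\langle[C_T]_\rho\rangle$.
\end{proposition}

\begin{proof}
In view of \ref{hilbert} and \ref{dimension} (2), it suffices to prove the following for every regular $X$-variety $T$: {\it the series $\lambda_{-t}(E_T)\sum_N[H_{T,N}]t^N\in G_0(Z_T)[[t]]$ is a polynomial, and its value at $t=1$ is $[Lf^*\cO_Z]$.} All terms are compatible with pull back along $T^a\to T$, so by \ref{jouanolou} we may assume that $T=\Spec B$. Put $G:=G(\tilde B)$. Then $[H_{T,N}]=[G_N]$.

Deform $\tilde T\times X$ to the normal bundle of $T$. The total space $\Spec\cO_{\tilde T\times X}[s,\cI s^{-1}]$ contains $\mathbb A^1_T$ as a regularly immersed subscheme. Take the derived restriction to $\mathbb A^1_T$ of the Rees algebra of $\cO_{\tilde T\times Z}$. This gives a class in $G_0(\mathbb A^1_{Z_T})=G_0(Z_T)$, whose derived fibers at $s=1$ and at $s=0$ must agree. The fiber at $s=1$ is $[Lf^*\cO_Z]$, because $\tilde T\times X$ is flat over $X$. The fiber at $s=0$ is the alternating sum of the homology modules of the Koszul complex $\bigwedge^\bullet(\cI/\cI^2)\otimes G$. These are graded modules of finite type over $B$, so they vanish in large degrees. In degree $N$, their alternating sum is the coefficient of $t^N$ in $\lambda_{-t}([\cI/\cI^2])\sum_N[G_N]t^N$. We conclude with \ref{dimension} (1).
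\end{proof}

Part (1) of the next statement is a form of the vanishing theorem of Roberts \cite{Rob} and Gillet--Soul\'e \cite{GS}. We deduce it as Gabber does.

\begin{corollary}\label{vanishing}
Let $Y$ be an $X$-variety with $Z_Y$ proper over $k$.
\begin{enumerate}[\rm (1)]
\item If $\dim Y<c$, then $\chi(Y,Z)=0$.
\item If $\dim Y\le c$ and $g:T\to Y$ is an alteration of degree $e$, then $\chi(T,Z)=e\chi(Y,Z)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use induction on $\dim Y$. In $G_0(Y)$, the class $[Rg_*\cO_T]-e[\cO_Y]$ is a combination of structure sheaves of subvarieties of smaller dimension. So (2) follows from the projection formula and from (1) for these subvarieties. For (1), choose $T$ regular (\cite{dJ}, 4.1). Then $[C_T]_\rho=0$ by \ref{dimension}, and $e\chi(Y,Z)=\chi(T,Z)=0$ by \ref{formula}.
\end{proof}

The next proposition refines \ref{vanishing} (2) to an equality of cycles, with no rational equivalence and no properness involved.

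\begin{proposition}\label{push}
Let $g:T'\to T$ be an alteration of degree $e$ between regular $X$-varieties of dimension $c$. Then $g_*[C_{T'}]_\rho=e[C_T]_\rho$ as cycles on $\V_T$.
\end{proposition}

\begin{proof}
The question is local on $T$. We may thus assume that $T=\Spec B$ maps into an affine open subset $\Spec A$ of $X$, and that the perfect complex $Rg_*\cO_{T'}$ is a bounded complex of free $B$-modules of finite rank. The alternating sum of the ranks is $e$. Write $Z\cap\Spec A=\Spec\ol A$.

Let $\Spec B'\to T$ be any morphism from a regular affine variety, and lift $\phi:B\to B'$ to $\tilde\phi:\tilde B\to\tilde B'$. Both maps have finite Tor-dimension, since their sources are regular of finite dimension. As $\tilde B$ and $\tilde B'$ are flat over $\Lambda$, we have $\tilde\phi^![\tilde B\otimes\ol A]=[\tilde B'\otimes\ol A]$, and $\Tor_i^{\tilde B}(M,\tilde B')=\Tor_i^B(M,B')$ for every $B$-module $M$. Lemma \ref{specialization} gives $\phi^![G(\tilde B)]=[G(\tilde B')]$. A second application of that lemma, to the ideal $(\epsilon)$, gives $\phi^![H(\tilde B)]=[H(\tilde B')]$. Taking $\Spec B'=(T')^a$ and using \ref{jouanolou}, we obtain
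$$[\cO_{C_{T'}}]=[\cO_{C_T}\otimes^L_{\cO_T}\cO_{T'}]\quad\text{in }G_0(C_T\times_TT').$$
By the projection formula, $[Rg_*\cO_{C_{T'}}]=e[\cO_{C_T}]$ in $G_0(C_T)$.

Both cones have dimension at most $\rho$. Hence $C_{T'}\to C_T$ is finite over the generic point of any component of dimension $\rho$ of $C_T$. Comparing lengths at these points gives the result.
\end{proof}

\section{A bound on the fibers of the cone}\label{sec.bound}

In this section $k$ has characteristic $p>0$, and $n:=\dim Z=\rho-c$. We write $B^{\perf}$ for the perfect closure of an $\mathbb F_p$-algebra $B$. The ring of Witt vectors $W(B^{\perf})$ is a lift of $B^{\perf}$, with $W(B^{\perf})/(p^j)=W_j(B^{\perf})$. The Teichm\"uller representative of $b$ is denoted by $[b]$.

\begin{lemma}\label{dependence}
Let $V$ be a perfect valuation ring of characteristic $p$, and let $M$ be a $\Z_{(p)}$-module of finite length $\ell$. Any $\ell+1$ elements of $W(V)\otimes M$ satisfy a linear relation over $W(V)$ in which some coefficient is $1$.
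\end{lemma}

\begin{proof}
This is clear if $\ell=0$. Otherwise, choose $M'\subset M$ with $M/M'\simeq\mathbb F_p$, and consider the exact sequence $0\to W(V)\otimes M'\to W(V)\otimes M\to V\to0$. Number the elements $x_0,\dots,x_\ell$ so that the image of $x_0$ in $V$ divides the images of all the others. There are then $b_i\in W(V)$ with $x_i-b_ix_0\in W(V)\otimes M'$ for $1\le i\le\ell$. Apply induction to these $\ell$ elements.
\end{proof}

\begin{emp}\label{good}
Let $\Spec B$ be an affine $X$-variety which maps into an affine open subset $\Spec A$ of $X$. Write $Z\cap\Spec A=\Spec\ol A$. Given generators $a_1,\dots,a_m$ of the $\Lambda$-algebra $A$, put
$$u_j:=1\otimes a_j-[f^*a_j]\otimes1\in W(B^{\perf})\otimes\ol A.$$
We call $\Spec B$ {\it good} if $A$, the $a_j$ and an integer $N$ can be chosen with the following property. For every subset $J\subseteq\{1,\dots,m\}$ with $n+2$ elements, there is a form $F_J$ of degree $N$ in $n+2$ variables over $W_{N+1}(B^{\perf})$, having some coefficient equal to $1$, such that
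$$F_J\big((u_j)_{j\in J}\big)=0\quad\text{in }W_{N+1}(B^{\perf})\otimes\ol A.$$
An $X$-variety is {\it locally good} if it is covered by good affine open subsets. Since the relations can be pulled back, any $X$-variety which maps to a locally good one is locally good.
\end{emp}

\begin{proposition}\label{flatten}
Every $X$-variety $Y$ has a locally good modification.
\end{proposition}

\begin{proof}
Let $V$ be a valuation ring of $k(Y)$ having a center on $Y$. Choose an affine neighborhood $\Spec B_0$ of the center which maps into an affine open subset $\Spec A$ of $X$, and choose generators $a_j$ of $A$. Let $\ol A_N\subseteq\ol A$ be the $\Lambda$-module spanned by the monomials of degree at most $N$ in the $a_j$. Then
$$\ell\big(\ol A_N/p^{N+1}\ol A_N\big)=O(N^n).$$
Indeed, if $p$ vanishes on $Z$, then $\ol A$ is an $\mathbb F_p$-algebra of dimension at most $n$. If not, then $\ol A[1/p]$ has dimension at most $n-1$, and $\ol A_N$ is free over $\Lambda$ of rank $O(N^{n-1})$.

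The number of monomials of degree $N$ in $n+2$ variables is $\binom{N+n+1}{n+1}$. Fix $N$ so large that this number exceeds the above length. The monomials of degree $N$ in the $u_j$ belong to $W(V^{\perf})\otimes\ol A_N$. Lemma \ref{dependence} therefore provides forms $F_J$ as in \ref{good}, with coefficients in $W_{N+1}(V^{\perf})$. The functor $B\mapsto W_{N+1}(B^{\perf})$ commutes with filtered inductive limits. So these forms are defined, and the relations hold, over some $B_0$-algebra $B\subseteq V$ of finite type. Thus $\Spec B$ is good, it is birational over $Y$, and $V$ has a center on it.

The space of valuation rings of $k(Y)$ having a center on $Y$ is quasi-compact (\cite{ZS}, VI, \S17, Theorem 40). Hence there are finitely many good varieties $U_1,\dots,U_r$, birational over $Y$, such that each of these valuation rings has a center on some $U_i$. Embed $U_i$ as an open subset of a modification $Y_i$ of $Y$, and let $Y'$ be a modification of $Y$ dominating all the $Y_i$. Every point of $Y'$ is the center of a valuation ring, so the preimages of the $U_i$ cover $Y'$. It follows that $Y'$ is locally good.
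\end{proof}

\begin{proposition}\label{bound}
Let $T\to Y$ be a morphism of $X$-varieties, with $T$ regular and $Y$ locally good. Let $v$ be a point in the image of $C_T\to\V_Y$, lying over $y\in Y$. Then $\trdeg(k(v)/k(y))\le n+2$.
\end{proposition}

\begin{proof}
We may assume that $Y$ is affine and good, and that $T=\Spec B$. Since $B$ is regular, $B\to B^{\perf}$ is flat. This map extends to $\tilde B\to W(B^{\perf})$ by \ref{lifts}, and \eqref{basechange} gives
$$H(\tilde B)\otimes_BB^{\perf}=H(W(B^{\perf})).$$
The ideal of the graph generates in $W(B^{\perf})\otimes\ol A$ the ideal $I=(p,u_1,\dots,u_m)$. The class of $u_j$ in $I/I^2$ maps to $da_j$ modulo $\epsilon$. Let $\ol F_J$ be the reduction of $F_J$ modulo $p$. Since $p^{N+1}\in I^{N+1}$, the relations of \ref{good} give $\ol F_J((da_j)_{j\in J})=0$ in $H(\tilde B)\otimes_BB^{\perf}$.

Evaluate this identity in the perfect closure of the residue field of a point of $C_T$ above $v$. The coefficients of $\ol F_J$ take their values in $k(y)^{\perf}$, and one of them is $1$. So any $n+2$ of the elements $da_j(v)\in k(v)$ are algebraically dependent over $k(y)$. As $k(v)$ is generated over $k(y)$ by these elements and by $\epsilon(v)$, its transcendence degree is at most $(n+1)+1$.
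\end{proof}

\section{Intersection numbers on regular schemes}

\begin{proposition}\label{arithmetic}
Keep the notation of {\rm\ref{setting}}. Let $Y$ be an $X$-variety of dimension $c$, with $Z_Y$ proper over $k$. Then $\delta(Y^{\reg}/k)$ divides $\chi(Y,Z)$.
\end{proposition}

\begin{proof}
By \ref{birational} and \ref{vanishing} (2), we may replace $Y$ by a modification. In characteristic $0$ we may thus assume that $Y$ is regular \cite{Hir}. Then $\chi(Y,Z)=\langle[C_Y]_\rho\rangle$, and this is divisible by $\delta(Y/k)$, by \ref{chern} and \ref{birational}.

Assume now that the characteristic is positive. Using \ref{flatten} and normalizing, we may assume that $Y$ is normal and locally good. Then $Y$ has finitely many singular points of codimension $2$. Blow up the reduced singular locus and normalize, and repeat this operation. By Lipman's theorem (\cite{Lip}; see \cite{Liu}, 8.3.44), applied to the local rings of these points, finitely many steps produce a modification $q:Y'\to Y$ which is regular above every point of codimension at most $2$ of $Y$. So there is an open subset $U\subseteq Y$, containing all these points, such that $U':=q^{-1}(U)$ is regular.

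Let $\beta$ be the closure in $\V_{Y'}$ of the cycle $[C_{U'}]_\rho$. It lies over the proper scheme $Z_{Y'}$. Choose an alteration $g:T\to Y'$ with $T$ regular, of degree $e$. We claim that
\begin{equation}\label{key}
q_*g_*[C_T]_\rho=e\,q_*\beta\quad\text{as cycles on }\V_Y.
\end{equation}
The two sides agree over $U$, by \ref{push} applied to $g^{-1}(U')\to U'$. The generic points of the components of the right hand side lie over $U$ by construction. Let $v$ be the generic point of a component of the left hand side, and let $y$ be its image in $Y$. We have $\trdeg(k(v)/k)=\rho$, so \ref{bound} gives
$$\trdeg(k(y)/k)\ge\rho-(\rho-c+2)=\dim Y-2.$$
Hence $y\in U$, and \eqref{key} is proved.

It follows from \ref{vanishing} (2), \ref{formula} and \eqref{key} that
$$e\chi(Y,Z)=\chi(T,Z)=\langle[C_T]_\rho\rangle=e\langle\beta\rangle,$$
so that $\chi(Y,Z)=\langle\beta\rangle$. Let $V$ be a component of $\beta$. By \ref{chern}, $\delta(V^{\reg}/k)$ divides $\langle[V]\rangle$. A dense open subset of $V$ maps to $U'$, so $\delta(U'/k)=\delta(Y^{\reg}/k)$ divides $\delta(V^{\reg}/k)$. Since $\beta$ has integer coefficients, the proposition follows.
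\end{proof}

From now on the field $k$ is arbitrary.

\begin{theorem}\label{divisibility}
Let $R$ be a noetherian local ring with residue field $k$, and let $X$ be a regular separated $R$-scheme of finite type. Let $Z\subseteq X$ be a closed subscheme of codimension at least $d$. Let $Y$ be a $k$-variety, and let $f:Y\to X_k$ be a $k$-morphism such that $f^{-1}(Z)$ is proper over $k$.
\begin{enumerate}[\rm (1)]
\item If $\dim Y<d$, then $\chi(Y,Z)=0$.
\item If $\dim Y=d$, then $\delta(Y^{\reg}/k)$ divides $\chi(Y,Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Chow's lemma and induction on $\dim Y$, as in the proof of \ref{vanishing}, we may assume that $Y$ is quasi-projective. We reduce to the situation of \ref{setting} in three steps.

\smallskip
{\it The base.} The scheme $X\otimes_R\widehat R$ is flat over $X$ and has the same special fiber, so it is regular along that fiber. Its regular locus is open, because $\widehat R$ is excellent. Replacing $X$ by this locus and $Z$ by its preimage, we may assume that $R$ is complete. Let $\Lambda$ and $\pi$ be attached to the prime field of $k$ as in \ref{setting}. By Cohen's theorem, $R$ is a quotient of $R_0:=O[[t_1,\dots,t_m]]$, where $O\supseteq\Lambda$ is a complete discrete valuation ring with uniformizer $\pi$ and residue field $k$. The map $\Lambda\to R_0$ is flat, and its fibers are regular algebras over perfect fields. By Popescu's theorem (\cite{Pop}; \cite{Sta}, Tag 07GC), $R_0$ is a filtered inductive limit of smooth $\Lambda$-algebras $R_\lambda$.

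\smallskip
{\it The schemes $X$ and $Z$.} For $\lambda$ large, we have $X=X_\lambda\otimes_{R_\lambda}R_0$ with $X_\lambda$ separated and of finite type over $R_\lambda$, and $\cO_Z$ is the derived pull back of a perfect complex $\mathcal P$ on $X_\lambda$ (\cite{TT}, 3.20).

Cover $X$ by finitely many affine open subsets, each defined in an open subset of an affine space over $R_0$ by equations $h_1,\dots,h_r$ which are part of a regular system of parameters at each of their common zeros. For $\lambda$ large, these presentations descend to presentations of open subsets of $X_\lambda$. Elements of the maximal ideal of a local ring are linearly independent modulo its square as soon as their images under a local homomorphism have this property. Since $R_\lambda$ is regular, it follows that $X_\lambda$ is regular at every point of the image of $X$. Shrinking $X_\lambda$ around this image, we may assume that $X_\lambda$ is regular and that every irreducible component of $\Supp\mathcal P$ meets the image.

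Each such component has codimension at least $d$. Indeed, let $\eta$ be a maximal point of its preimage in $X$. Then $\eta\in Z$, so $\dim\cO_{X,\eta}\ge d$. Let $A$ be the local ring of $X_\lambda$ at the image of $\eta$, and let $\p\subset A$ be the ideal of the component. Factor $A\to\widehat\cO_{X,\eta}$ as a flat local map $A\to A'$ with regular closed fiber, followed by a surjection (\cite{AFH}, 1.1). The ring $A'$ is regular, and $\widehat\cO_{X,\eta}\otimes_{A'}A'/\p A'$ has finite length. Serre's inequality (\cite{Ser}, V.B.6) gives
$$d\le\dim\widehat\cO_{X,\eta}\le\dim A'-\dim A'/\p A'=\operatorname{ht}\p.$$

Let $X'$ be the connected component of $X_\lambda$ which contains the image of $Y$. Filtering the cohomology sheaves of $\mathcal P$, we write $\chi(Y,Z)$ as an integer combination of numbers $\chi(Y,Z')$, computed with respect to $Y\to X'$. Here each $Z'\subseteq X'$ is integral of codimension at least $d$, and has proper preimage in $Y$. We may discard those $Z'$ whose preimage is empty.

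\smallskip
{\it The field.} There are a finitely generated subfield $k_1\subseteq k$ and a quasi-projective $k_1$-variety $Y_1$ such that $Y=Y_1\otimes_{k_1}k$, such that $Y\to X'$ factors through $Y_1$, and such that $Y^{\reg}$ is the preimage of an open subset $U_1\subseteq Y_1$. By flat descent, $U_1$ is regular and the preimage of each $Z'$ in $Y_1$ is proper over $k_1$. We have $\chi(Y,Z')=\chi(Y_1,Z')$, and $\delta(Y^{\reg}/k)$ divides $\delta(U_1/k_1)=\delta(Y_1^{\reg}/k_1)$. The theorem now follows from \ref{vanishing} (1) and \ref{arithmetic}.
\end{proof}

\section{Index of varieties over the field of fractions of a local domain}

\begin{emp}\label{model}
Let $(R,\m,k)$ be a noetherian local domain of dimension $n$, with field of fractions $K$. Let $X$ be a regular integral separated $R$-scheme of finite type. We assume that $X_K$ and $X_k$ are non-empty and have the same dimension $d$. All irreducible components $\Gamma_i$ of $X_k$ then have dimension $d$ (\cite{EGA}, IV.13.1.1). We give $\Gamma_i$ its reduced structure, and denote its generic point by $\xi_i$.

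The ideal $\m\cO_{X,\xi_i}$ is primary to the maximal ideal, so $\dim\cO_{X,\xi_i}\le n$. Hence the limit
$$r_i:=\lim_{N\to\infty}\frac{\ell(\cO_{X,\xi_i}/\m^N\cO_{X,\xi_i})}{\ell(R/\m^N)}$$
exists. It is the quotient of Hilbert--Samuel multiplicities $e(\m\cO_{X,\xi_i})/e(\m)$ if $\dim\cO_{X,\xi_i}=n$, and it is $0$ otherwise. If $X$ is flat over $R$, then $r_i=\ell(\cO_{X_k,\xi_i})$. In general $r_i$ need not be an integer: for $R=\mathbb R+t\mathbb C[[t]]$ and $X=\Spec\mathbb C[[t]]$, we have $r_1=1/2$ and $\delta(\Gamma_1/k)=2$.

Following \cite{GLL}, 8.1, we let $\ol\delta(X_K/K)$ be the gcd of the degrees of those closed points of $X_K$ whose closure in $X$ is proper over $R$, with the value $0$ if there is no such point. If $X$ is proper over $R$, then $\ol\delta(X_K/K)=\delta(X_K/K)$.
\end{emp}

\begin{lemma}\label{degree}
Let $Z\subseteq X$ be an integral closed subscheme of codimension $d$, proper over $R$, so that $Z_K$ is empty or is a closed point of $X_K$. Then
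$$\deg_KZ_K=\sum_ir_i\,\chi(\Gamma_i,Z).$$
\end{lemma}

\begin{proof}
Choose a homogeneous system of parameters of $\gr_\m R$ whose elements all have the same degree $s\ge1$, and lift it to a sequence $\mathbf t=(t_1,\dots,t_n)$ in $\m^s$. Then $(\mathbf t)\m^N=\m^{N+s}$ for $N$ large. Let $A$ be $R$ or one of the rings $\cO_{X,\xi_i}$. By \cite{Ser}, IV.A.3, the Koszul complex $\Kos(\mathbf t)\otimes_RA$ has Euler characteristic
$$\chi(\mathbf t,A)=\lim_N\frac{n!}{N^n}\,\ell(A/(\mathbf t)^NA)=s^n\lim_N\frac{n!}{N^n}\,\ell(A/\m^NA).$$
Thus $\chi(\mathbf t,R)>0$ and $\chi(\mathbf t,\cO_{X,\xi_i})=r_i\chi(\mathbf t,R)$.

We compute the Euler characteristic of $\Kos(\mathbf t)\otimes_RR\Gamma(X,\cO_Z)$ in two ways. The $R$-modules $H^j(X,\cO_Z)$ are of finite type, and the alternating sum of their ranks is $\deg_KZ_K$. So the Euler characteristic is $\chi(\mathbf t,R)\deg_KZ_K$. On the other hand, the homology sheaves of $\Kos(\mathbf t)\otimes_R\cO_X$ are killed by a power of $\m$. Their alternating sum in $G_0(X_k)$ is $\sum_i\chi(\mathbf t,\cO_{X,\xi_i})[\cO_{\Gamma_i}]$, up to classes of subvarieties of dimension less than $d$. By \ref{divisibility} (1), the latter do not contribute, and the Euler characteristic is $\sum_i\chi(\mathbf t,\cO_{X,\xi_i})\chi(\Gamma_i,Z)$. Divide by $\chi(\mathbf t,R)$.
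\end{proof}

\begin{theorem}\label{main}
Let $X/R$ be as in {\rm\ref{model}}.
\begin{enumerate}[\rm (a)]
\item The integer $\ol\delta(X_K/K)$ is an integer multiple of $\gcd_i\{r_i\delta(\Gamma_i^{\reg}/k)\}$.
\item If $R$ is Henselian, then each $r_i\delta(\Gamma_i^{\reg}/k)$ is an integer, and
$$\ol\delta(X_K/K)=\gcd_i\{r_i\delta(\Gamma_i^{\reg}/k)\}.$$
This number is also the gcd of the degrees of the closed points of $X_K$ whose closure in $X$ is regular and finite over $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $P$ be a closed point of $X_K$ whose closure $Z$ is proper over $R$. The codimension of $Z$ is $\dim\cO_{X_K,P}=d$. By \ref{degree}, $\deg_KP=\sum_ir_i\chi(\Gamma_i,Z)$. By \ref{divisibility} (2), each $\chi(\Gamma_i,Z)$ is a multiple of $\delta(\Gamma_i^{\reg}/k)$.

(b) Let $x$ be a closed point of $\Gamma_i^0:=\Gamma_i^{\reg}\setminus\bigcup_{j\ne i}\Gamma_j$. Lift a regular system of parameters of $\cO_{\Gamma_i,x}$ to functions $g_1,\dots,g_d$ on a neighborhood of $x$ in $X$. These functions are part of a regular system of parameters of $\cO_{X,x}$, and their zero scheme is quasi-finite over $R$ at $x$. Since $R$ is Henselian,
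$$Z:=\Spec\cO_{X,x}/(g_1,\dots,g_d)$$
is open in this zero scheme and finite over $R$ (\cite{EGA}, IV.18.5.11). As $X$ is separated, $Z$ is closed in $X$. It is regular and integral, has codimension $d$, and meets $X_k$ only at $x$. The Koszul complex on the $g_j$ shows that $\chi(\Gamma_i,Z)=\deg_kx$, and clearly $\chi(\Gamma_j,Z)=0$ for $j\ne i$. Hence $\deg_KZ_K=r_i\deg_kx$, by \ref{degree}.

By \ref{birational}, $\delta(\Gamma_i^0/k)=\delta(\Gamma_i^{\reg}/k)$. So $r_i\delta(\Gamma_i^{\reg}/k)$ belongs to the subgroup of $\Z$ spanned by the degrees of the closed points of $X_K$ with regular finite closure. Together with (a), this proves all the assertions.
\end{proof}

Applying Part (a) to the local rings of a base scheme, we obtain a constraint on all the fibers of a flat family, whatever their codimension.

\begin{corollary}
Let $X\to S$ be a proper flat morphism of integral noetherian schemes, with $X$ regular. Let $s$ be any point of $S$, and let $\sum_ir_i[\Gamma_i]$ be the fundamental cycle of $X_s$. Then $\gcd_i\{r_i\delta(\Gamma_i^{\reg}/k(s))\}$ divides the index of the generic fiber. In particular, this gcd is $1$ if $X\to S$ has a rational section. \qed
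\end{corollary}

It is shown in \cite{GLL}, 8.7, that (b) fails if $R$ is not Henselian, and that $\Gamma_i^{\reg}$ cannot be replaced by $\Gamma_i$. The two hypotheses on $X$ are needed as well.

\begin{example}\label{ex.dim}
Let $R:=\mathbb C[[t_0,t_1,t_2]]$, let $m\ge1$, and let $X\subset\mathbb P^2_R$ be given by $t_0x_0^m+t_1x_1^m+t_2x_2^m=0$. The scheme $X$ is regular and integral, $X_K$ is a smooth plane curve, and $X_k=\mathbb P^2_{\mathbb C}$ does not depend on $m$. However, $\delta(X_K/K)=m$.

Indeed, the index divides $m$. Embed $K$ in $K':=\mathbb C((t_0))((t_1))((t_2))$, which carries a Henselian valuation $v$ of residue characteristic $0$ whose value group $\Z^3$ has basis $v(t_0),v(t_1),v(t_2)$. At a point of the curve over a finite extension $L/K'$, two non-zero terms of the equation have the same valuation. So some $v(t_i)-v(t_j)$, $i\ne j$, is divisible by $m$ in the value group of $L$. Hence $m$ divides the ramification index of $L/K'$, and therefore $[L:K']$. It follows that $m$ divides $\delta(X_{K'}/K')$, which divides $\delta(X_K/K)$.
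\end{example}

\begin{example}\label{ex.reg}
The two conics $x^2+y^2\pm t^2z^2=0$ over $\mathbb R[[t]]$ are normal, flat and projective, and have the same special fiber. Their generic fibers have indices $2$ and $1$. So regularity cannot be weakened to normality.
\end{example}

\section{The set of degrees}

Over a Henselian discrete valuation field, $\mathcal D(X_K/K)$ can miss infinitely many multiples of the index \cite{CV}. This does not happen in higher dimension.

\begin{corollary}\label{degrees}
Let $X/R$ be as in {\rm\ref{model}}, with $X$ proper over $R$. Assume that $R$ is Henselian of dimension at least $2$, and that $X_K$ is generically smooth of positive dimension. Then $\mathcal D(X_K/K)$ consists of all but finitely many of the positive multiples of $\gcd_i\{r_i\delta(\Gamma_i^{\reg}/k)\}$.
\end{corollary}

\begin{proof}
By the Mori--Nagata theorem, the normalization of $R$ is a Krull domain, and its dimension is at least $2$. So $K$ is Hilbertian, by a theorem of Weissauer (\cite{FJ}, 15.4.6). Over a Hilbertian field, a regular generically smooth variety of positive dimension has closed points whose degree is any given large enough multiple of its index (\cite{GLL}, 7.5). Now apply \ref{main} (b).
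\end{proof}

\begin{example}\label{ex.degrees}
Let $R:=\mathbb F_2[[s,t]]$, and let $F:=z(z^3+x^2y+xy^2)$. The plane curve $F=0$ over $\mathbb F_2$ is the union of a line and a smooth cubic, which meet transversally at the three rational points of the line. These three nodes are its only rational points. Consider the flat families in $\mathbb P^2_R$
\begin{align*}
X&:\ F+(sy+tx)(x^3+x^2y+y^3)=0,\\
X'&:\ F+s(x^2+xy+y^2)^2=0.
\end{align*}
Both have the curve $F=0$ as special fiber. In the local ring of $\mathbb P^2_R$ at a node, $F$ lies in the square of the maximal ideal, while the second term of each equation does not. So $X$ and $X'$ are regular, and by \ref{main} both generic fibers have index $1$.

The curve $X_K$ has the rational point $(s:t:0)$, whose closure contains the whole line $z=0$ of the special fiber. On the other hand, $X'(K)=\emptyset$. Indeed, a $K$-rational point would extend over the discrete valuation ring $R_{(t)}$, and would give a point over its residue field $\mathbb F_2((s))$. Choose coordinates for this point in $\mathbb F_2[[s]]$, not all divisible by $s$. The point reduces to a node, so $F$ has valuation at least $2$ there, while $s(x^2+xy+y^2)^2$ has valuation $1$. This is impossible. Thus $\mathcal D(X_K/K)\ne\mathcal D(X'_K/K)$, although $X_k=X'_k$.
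\end{example}

\begin{thebibliography}{GLL}

\bibitem[AFH]{AFH} L. Avramov, H.-B. Foxby and B. Herzog, {\it Structure of local homomorphisms}, J. Algebra {\bf 164} (1994), 124--145.

\bibitem[Ber]{Ber} P. Berthelot, {\it Alt\'erations de vari\'et\'es alg\'ebriques (d'apr\`es A. J. de Jong)}, Ast\'erisque {\bf 241} (1997), 273--311.

\bibitem[BL]{BL} S. Bosch and Q. Liu, {\it Rational points of the group of components of a N\'eron model}, Manuscripta Math. {\bf 98} (1999), 275--293.

\bibitem[Cla]{Cla} P. L. Clark, {\it On the indices of curves over local fields}, Manuscripta Math. {\bf 124} (2007), 411--426.

\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene and S. Saito, {\it Z\'ero-cycles sur les vari\'et\'es $p$-adiques et groupe de Brauer}, Internat. Math. Res. Notices (1996), 151--160.

\bibitem[CV]{CV} B. Creutz and B. Viray, {\it Degrees of points on varieties over Henselian fields}, arXiv:2306.01267.

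\bibitem[dJ]{dJ} A. J. de Jong, {\it Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES {\bf 83} (1996), 51--93.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES {\bf 20}, {\bf 24}, {\bf 28}, {\bf 32} (1964--1967).

\bibitem[ELW]{ELW} H. Esnault, M. Levine and O. Wittenberg, {\it Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. {\bf 24} (2015), 693--718.

\bibitem[FJ]{FJ} M. Fried and M. Jarden, {\it Field arithmetic}, third edition, Springer, 2008.

\bibitem[Ful]{Ful} W. Fulton, {\it Intersection theory}, second edition, Springer, 1998.

\bibitem[GLL]{GLL} O. Gabber, Q. Liu and D. Lorenzini, {\it The index of an algebraic variety}, Invent. Math. {\bf 192} (2013), 567--626; arXiv:1209.2828.

\bibitem[GS]{GS} H. Gillet and C. Soul\'e, {\it Intersection theory using Adams operations}, Invent. Math. {\bf 90} (1987), 243--277.

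\bibitem[Hau]{Hau} O. Haution, {\it Detection by regular schemes in degree two}, Algebr. Geom. {\bf 2} (2015), 44--61.

\bibitem[Hir]{Hir} H. Hironaka, {\it Resolution of singularities of an algebraic variety over a field of characteristic zero}, Ann. of Math. {\bf 79} (1964), 109--326.

\bibitem[Jou]{Jou} J.-P. Jouanolou, {\it Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. {\bf 341}, Springer, 1973, 293--316.

\bibitem[KN]{KN} L. Kesteloot and J. Nicaise, {\it The specialization index of a variety over a discretely valued field}, arXiv:1505.08018.

\bibitem[Lip]{Lip} J. Lipman, {\it Desingularization of two-dimensional schemes}, Ann. of Math. {\bf 107} (1978), 151--207.

\bibitem[Liu]{Liu} Q. Liu, {\it Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem[Ma]{Ma} L. Ma, {\it A short proof of Serre positivity}, arXiv:2611.31796.

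\bibitem[Pop]{Pop} D. Popescu, {\it General N\'eron desingularization and approximation}, Nagoya Math. J. {\bf 104} (1986), 85--115.

\bibitem[Qui]{Qui} D. Quillen, {\it Higher algebraic $K$-theory I}, Lecture Notes in Math. {\bf 341}, Springer, 1973, 85--147.

\bibitem[Rob]{Rob} P. Roberts, {\it The vanishing of intersection multiplicities of perfect complexes}, Bull. Amer. Math. Soc. {\bf 13} (1985), 127--130.

\bibitem[Ser]{Ser} J.-P. Serre, {\it Local algebra}, Springer, 2000.

\bibitem[Sta]{Sta} The Stacks project authors, {\it The Stacks project}.

\bibitem[TT]{TT} R. Thomason and T. Trobaugh, {\it Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem[Web]{Web} A. Weber, {\it Intersection theory on regular schemes via alterations and deformation to the normal cone}, Dissertation, Universit\"at Regensburg, 2015.

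\bibitem[ZS]{ZS} O. Zariski and P. Samuel, {\it Commutative algebra}, vol. II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
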